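# Parameter-free Topology Inference for Noisy Samples of Compact Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Inferring topology from a noisy, non-uniform sample requires a scale, and the right scale changes from place to place. Many choices may be equally valid: $n$ points in the plane can be a good sample of $2^{\Omega(\sqrt n)}$ different homotopy types. We show that all valid choices can be computed at once. From any $n$ points in $\mathbb R^k$ we build a poset with fewer than $3n$ elements. Each of its ideals gives a compact set that the points sample. Conversely, every compact set of positive $\mu$-reach that the points sample, relative to any local feature size, is homotopy equivalent to one of these sets. The sampling conditions in the two statements differ by factors depending only on $\mu$, and for fixed $\mu$ the running time is polynomial in both $n$ and $k$. Betti numbers are supermodular on the lattice of ideals. This gives a polynomial-time algorithm that either returns a Betti number correct for every shape consistent with the data, or returns two consistent shapes that disagree. It needs no distance threshold, noise level, normals or intrinsic dimension. The results extend to samples with outliers and to the class of smooth closed manifolds.

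## 1 Introduction

Guarantees in topology inference usually say that a complex built on the data has the correct topology provided its radius is chosen correctly. When the sampling density and the noise follow the local feature size of the hidden shape [AB], no single radius is correct. One has to choose a radius at every point, and these choices must fit together.

Dey, Dong and Wang [DDW] made this choice automatically for noise-free samples of a smooth closed manifold of known dimension. They compute a *lean set*, sparsify the data according to the distance to it, and read off the homology from the sparsified points. They left three extensions open: noise, outliers, and compact sets other than manifolds. For noise, they suspected that a parameter may be unavoidable, since one noisy sample can be dense in two different spaces. For compact sets, they singled out the efficient computation of a lean set in high dimensions as a major difficulty.

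The ambiguity is real. A dense sample of a long thin ladder is also a noisy sample of a segment. If the data contain many ladders, each can be read either way, so the valid answers are too many to list (Section 4).

Earlier guarantees avoid this difficulty through additional input or assumptions. The reconstruction theorems for compact sets [CCL, KSCRW, A+] need suitable radii. Those for adaptive samples need the local feature size [CL], or an approximation of the set that defines it [CS]. Multiscale methods [GO, CO] search along a single parameter. Buchet, Dey, Wang and Wang [BDWW] remove outliers using one parameter, and drop that parameter under a uniformity assumption. Giraudot, Cohen-Steiner and Alliez [GCA] give a practical method for choosing local scales on smooth shapes of known dimension.

We take an arbitrary finite set $P$ and compute all shapes that it samples, up to homotopy equivalence. An *explanation* of $P$ is a compact set, together with a feature size function, relative to which $P$ is dense and has small noise. We allow the compact sets of positive $\mu$-reach [CCL] without isolated points. These may have boundaries, corners, and parts of different dimensions. Our results are the following.

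* The explanations are represented by the ideals of a poset of linear size, computable in polynomial time in any ambient dimension. Each ideal comes with a subsample and a single complex on it. The subsample is no larger than the smallest sample meeting the original sampling condition (Theorem 3.4).
* In polynomial time we either obtain a Betti number valid for all explanations or certify that the data are ambiguous (Theorem 3.6). The sampling error need not be supplied (Corollary 3.7).
* The same inference is possible with outliers, without a mass parameter (Theorem 4.1), and among smooth closed manifolds (Theorem 4.2). In the noise-free setting of [DDW], the least ideal always gives the true homotopy type.

The shapes we construct, including the certificates of ambiguity, satisfy the sampling condition with relaxed constants. Up to this relaxation, the algorithm fails to name the homology only when no algorithm can.

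Our lean set consists of centers of empty spheres through a bounded number of sample points. Each such center marks something that must be either a feature or noise, so it forbids one interval of values for the feature size nearby. Isolated clusters forbid further intervals. We prove that avoiding these intervals is necessary and, up to constants, sufficient. The Lipschitz property of feature sizes then turns the choices into a system of implications. Representing all answers by one structure has a precedent in clustering, where Balcan, Blum and Vempala [BBV] return a tree whose prunings contain the correct clustering. The use of closed sets in a directed graph is familiar from minimum cuts [PQ].

## 2 Sparsification

Let $P\subset\mathbb R^k$ be a set of $n$ points. We make no assumption on $P$.

**Critical points, feature size, and explanations.** Balls $B(v,r)$ are closed. For a nonempty compact set $A$, let $d_A(v)$ be the distance from $v$ to $A$, and let $\Pi_A(v)$ be the set of nearest points. Following [CCL], a point $v\notin A$ is *$\mu$-critical* for $A$ if
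$$d(v,\operatorname{conv}\Pi_A(v))\le\mu\, d_A(v).$$
The $\mu$-reach of $A$ is the infimum of $d_A$ over these points. If $v\notin A$ is not $\mu$-critical, separating $v$ from the convex hull gives a unit vector $w$ with
$$\langle w,v-y\rangle>\mu\,|v-y|\qquad\text{for all }y\in\Pi_A(v).\tag{1}$$
In particular, the one-sided derivative of $d_A$ at $v$ in direction $w$ exceeds $\mu$.

**Definition 2.1.** Let $X\subset\mathbb R^k$ be nonempty and compact, and let $\varphi:\mathbb R^k\to(0,\infty)$ be 1-Lipschitz. The pair $(X,\varphi)$ is a *$(\mu,\varepsilon)$-explanation* of $P$ if:

* **(E1)** no $\mu$-critical point $v$ of $X$ has $d_X(v)\le\varphi(v)$;
* **(E2)** the connected component of each $x\in X$ has diameter at least $\varphi(x)$;
* **(E3)** $d_P(x)\le\varepsilon\varphi(x)$ for all $x\in X$, and $d_X(p)\le\varepsilon\varphi(p)$ for all $p\in P$.

Conditions (E1) and (E2) say that $\varphi$ is a feature size for $X$. The second excludes the trivial answers $X=P$ and $X=\{\text{point}\}$. Condition (E3) allows noise and arbitrary oversampling. An explanation remains one if $\mu$ decreases or $\varepsilon$ increases.

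For a smooth closed manifold $X$ of positive dimension, let $\operatorname{lfs}(x)$ be the distance to the medial axis, and put
$$\varphi_X(z)=\tfrac14\min_{x\in X}\big(\operatorname{lfs}(x)+|z-x|\big).\tag{2}$$
Then (E1) holds with $\mu=\frac12$, because $\varphi_X\le d_X/2$ on the medial axis. For (E2), let $y$ be farthest from $x$ in its component. The empty tangent ball at $y$ gives $2\operatorname{lfs}(y)\le|x-y|$, so $\operatorname{lfs}(x)\le\frac32|x-y|$.

The same formula, with an infimum, works for any compact set of positive $\mu$-reach without isolated points. One replaces $\operatorname{lfs}(x)$ by the smaller of the distance to the $\mu$-critical points and the diameter of the component of $x$.

Throughout Sections 2 and 3 we fix
$$0<\mu\le\tfrac12,\qquad 0<\varepsilon\le10^{-8}\mu^4,\qquad \beta=10^4\varepsilon/\mu^2\le10^{-4}\mu^2 .$$
An *explanation* means a $(\mu,\varepsilon)$-explanation, and a *relaxed explanation* means a $(\mu/8,20\beta)$-explanation. Both $\mu$ and $\varepsilon$ are dimensionless, and Section 3.3 shows how to search for them.

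If (E3) holds with error $e$ in place of $\varepsilon$, then
$$|d_X(v)-d_P(v)|\le2e\,\varphi(v)\quad\text{whenever }\min\{d_X(v),d_P(v)\}\le\varphi(v).\tag{3}$$
Indeed, $\varphi\le2\varphi(v)$ at a point realizing the minimum. We also need a local form of the critical point stability theorem of [CCL].

**Lemma 2.2.** *Let $r=d_A(v)>0$, $a\ge0$ and $0<g\le\frac12$. Suppose $v$ is within $ar$ of the convex hull of $A\cap B(v,(1+g^2/3)r)$. Then $A$ has an $(a+g)$-critical point in $B(v,gr)$.*

*Proof.* Take points $y_j$ in this intersection, and convex weights $w_j$, with $|v-\sum w_jy_j|\le ar$. For $|z-v|=h$,
$$d_A(z)^2\le\sum w_j|z-y_j|^2\le(1+g^2/3)^2r^2+2ahr+h^2.$$
Hence $d_A(z)\le(1+g^2/3)r+ah+h^2/(2r)$. The function $d_A(z)-(a+g)|z-v|$ therefore equals $r$ at $v$ and is less than $r$ on the boundary of $B(v,gr)$. At an interior maximum, no directional derivative of $d_A$ exceeds $a+g$. By (1), that point is $(a+g)$-critical. ∎

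### 2.1 Lean set

For $\sigma\subseteq P$ with $|\sigma|\ge2$, consider the Voronoi face $\{v:\sigma\subseteq\Pi_P(v)\}$. If it is nonempty, let $v_\sigma$ be its point closest to the vertices of $\sigma$, and let $r_\sigma=d_P(v_\sigma)$. These are the center and radius of the smallest empty sphere through $\sigma$. Put
$$t=\min\{k+1,\lceil16/\mu^2\rceil\}.$$

**Definition 2.3.** A set $\sigma$ with $2\le|\sigma|\le t$ is *good* if its Voronoi face is nonempty and $d(v_\sigma,\operatorname{conv}\sigma)\le\mu r_\sigma/2$. The centers of good sets form the *lean set*.

A *cluster* is a connected component of the graph joining points of $P$ at distance at most $u$, for some $u\ge0$. Two clusters are nested or disjoint, so there are at most $2n-1$ of them. For a cluster $S$, let $D_S$ be its diameter and $G_S$ its distance to $P\setminus S$, with $G_P=\infty$. Call $S$ an *island* if $G_S>25\varepsilon D_S$. Singletons and $P$ itself are islands.

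**Definition 2.4.** A *constraint* $(p;l,h)$, where $0\le l<h\le\infty$, is the requirement $\varphi(p)\notin(l,h)$. The constraints of $P$ are:

* the *lean constraints* $(p;\,4r_\sigma,\,10r_\sigma/\beta)$, for good $\sigma$ and $p\in\sigma$;
* the *island constraints* $(p;\,4D_S,\,G_S/(5\varepsilon))$, for islands $S$ and $p\in S$.

A positive 1-Lipschitz function on $\mathbb R^k$ is *admissible* if it satisfies all of them.

Given an admissible $\varphi$, we sparsify by the greedy rule of [DDW]. Repeatedly keep a remaining point $q$ with largest $\varphi(q)$, and discard all other remaining points within $5\varepsilon\varphi(q)$ of it. Let $Q_\varphi$ be the kept points, and set
$$X_\varphi=\bigcup_{q\in Q_\varphi}B(q,\beta\varphi(q)).$$
The main property of the constraints is that they characterize feature sizes.

**Theorem 2.5.**
1. *If $(X,\varphi)$ is an explanation of $P$, then $\varphi$ is admissible.*
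2. *If $\varphi$ is admissible, then $(X_\varphi,\varphi/10)$ is a relaxed explanation of $P$.*

*Proof of part 1.* Suppose a lean constraint fails. Write $v=v_\sigma$ and $r=r_\sigma$. Then $3r<\varphi(v)<11r/\beta$, so
$$\eta:=2\varepsilon\varphi(v)\le\mu^2r/100 .$$
Each vertex of $\sigma$ is within $\eta$ of a point of $X$. By (3), $r'=d_X(v)$ satisfies $|r'-r|\le\eta$. These points of $X$ thus lie within $r'+2\eta\le(1+\mu^2/48)r'$ of $v$, and their convex hull comes within $\mu r/2+\eta\le\frac34\mu r'$ of $v$. Lemma 2.2 with $g=\mu/4$ gives a $\mu$-critical point $z$ of $X$ with $|z-v|\le r'/8$. Then $d_X(z)<2r<\varphi(z)$, contrary to (E1).

Suppose an island constraint fails at $p\in S$, and put $s=\varphi(p)$. Then $D_S<s/4$ and $G_S>5\varepsilon s$. No $y\in X$ has $d_S(y)=3\varepsilon s$. Such a point would have $\varphi(y)\le2s$, hence a sample point within $2\varepsilon s$, and that sample point would lie outside $S$ but within $5\varepsilon s$ of $S$.

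Choose $x\in X$ within $\varepsilon s$ of $p$. Its component stays in $\{d_S<3\varepsilon s\}$. The diameter of this component is therefore at most $s/4+6\varepsilon s<\varphi(x)$, contrary to (E2). ∎

For part 2 we need two propositions. The first shows that sets of bounded size detect the relevant critical points in any dimension. Its proof uses Maurey's sampling argument.

**Proposition 2.6.** *If a positive 1-Lipschitz function $\varphi$ satisfies the lean constraints, then $P$ has no $\frac\mu4$-critical point $v$ with*
$$\beta\varphi(v)/2\le d_P(v)\le\varphi(v)/6 .$$

*Proof.* Let $v$ be $\frac\mu4$-critical and $r=d_P(v)$. Some probability distribution on $\Pi_P(v)$ has its mean within $\mu r/4$ of $v$. The average $\bar y$ of $\lceil16/\mu^2\rceil$ independent draws satisfies
$$\mathbb E|\bar y-v|^2\le\mu^2r^2/16+\mu^2r^2/16 .$$
Together with Carathéodory's theorem, this gives $\sigma\subseteq\Pi_P(v)$ with $|\sigma|\le t$ and $d(v,\operatorname{conv}\sigma)^2\le\mu^2r^2/8$. Necessarily $|\sigma|\ge2$.

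All points equidistant from the vertices of $\sigma$ project to the same point $o$ of its affine hull. Let $R$ be the distance from $o$ to the vertices, and let $a=d(o,\operatorname{conv}\sigma)\le R$. An equidistant point at height $h$ above $o$ has squared distance $h^2+R^2$ to the vertices and $h^2+a^2$ to their convex hull. The ratio $(h^2+a^2)/(h^2+R^2)$ is nondecreasing in $h$, and $v_\sigma$ is no higher than $v$. So $\sigma$ is good, and
$$r^2\ge r_\sigma^2\ge R^2\ge(1-\mu^2/8)r^2 .$$
The lean constraint at $p\in\sigma$ gives $\varphi(p)\le4r$ or $\varphi(p)\ge9r/\beta$. Since $|p-v|=r$, either $\varphi(v)\le5r$ or $\varphi(v)\ge8r/\beta$. ∎

**Proposition 2.7.** *Let $\varphi$ be admissible and $p\in P$. There is a chain of sample points in $B(p,\varphi(p)/7)$, with steps at most $7\varepsilon\varphi(p)$, from $p$ to a point at distance at least $\varphi(p)/8$. In particular, $n\ge1/(56\varepsilon)$.*

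*Proof.* Let $S$ be the cluster of $p$ at threshold $7\varepsilon\varphi(p)$, so that $G_S>7\varepsilon\varphi(p)$. If $D_S<\varphi(p)/4$, then $S$ is an island whose constraint fails at $p$. Hence $S$ has a point at distance at least $\varphi(p)/8$ from $p$. Follow a path toward it, and stop when this distance is first reached. ∎

*Proof of Theorem 2.5, part 2.* Write $Y=X_\varphi$. Every $p\in P$ has a representative $q\in Q_\varphi$ with $|p-q|\le5\varepsilon\varphi(q)$ and $\varphi(q)\ge\varphi(p)$. Thus $B(p,\beta\varphi(p)/2)\subseteq Y$. A point $x\in B(q,\beta\varphi(q))$ has $d_P(x)\le2\beta\varphi(x)$. This proves (E3).

The polygonal chain of Proposition 2.7 starting at $q$ lies in $Y$. So the component of $x$ has diameter at least $\varphi(q)/8\ge\varphi(x)/10$, which is (E2).

For (E1), suppose $v$ is $\frac\mu8$-critical for $Y$ and $h=d_Y(v)\le f/10$, where $f=\varphi(v)$. Every $q\in Q_\varphi$ satisfies $|v-q|\ge h+\beta\varphi(q)$. Call $q$ *active* if equality holds. The points of $Y$ nearest to $v$ lie on the segments from $v$ to the active points. So some convex combination of the unit vectors from $v$ toward the active points has norm at most $\mu/8$.

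Put $R=h+\beta f$ and $r=d_P(v)$. The Lipschitz property gives
$$|v-q|\ge(1-\beta)R\ \text{ for all }q\in Q_\varphi,\qquad |v-q|\le R/(1-\beta)\ \text{ for active }q .$$
In particular $r\le0.101f$. Let $p$ be a sample point nearest to $v$, and let $q$ be its representative. From $\varphi(q)\le f+r+5\varepsilon\varphi(q)$ we get
$$|p-q|\le6\varepsilon f\le(6\varepsilon/\beta)R .$$
With $\xi=10^{-3}\mu^2\ge\beta+6\varepsilon/\beta$, it follows that $r\ge(1-\xi)R$.

The active points thus have distance between $r$ and $(1+3\xi)r$ from $v$, and their convex hull comes within $(\mu/8+3\xi)r$ of $v$. Lemma 2.2 with $g=\mu/10$ gives a $\frac\mu4$-critical point $z$ of $P$ with $|z-v|\le r/20$. Since $0.99\beta f\le r\le0.101f$, we have $\beta\varphi(z)/2\le d_P(z)\le\varphi(z)/6$. This contradicts Proposition 2.6. ∎

### 2.2 Computations for sparsification

Write a constraint as $c=(p_c;l_c,h_c)$. For admissible $\varphi$, let
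$$I(\varphi)=\{c:\varphi(p_c)\ge h_c\}.$$
These are the constraints that $\varphi$ treats as noise. Draw an arc $c\to c'$ whenever
$$h_c-|p_c-p_{c'}|>l_{c'} .$$
Call a set of constraints *closed* if no arc leaves it, it contains every $c$ with $l_c=0$, and it contains no $c$ with $h_c=\infty$. The next proposition holds for any finite system of constraints in which some $h_c$ is infinite.

**Proposition 2.8.** *The sets $I(\varphi)$ are exactly the closed sets. For closed $I$, the largest admissible function with $I(\varphi)=I$ is*
$$\varphi_I(z)=\min_{c\notin I}\big(l_c+|z-p_c|\big).$$

*Proof.* If $c\in I(\varphi)$ and $c\to c'$, then $\varphi(p_{c'})>l_{c'}$, which forces $c'\in I(\varphi)$. The other two conditions hold because $\varphi$ is positive and finite. The Lipschitz property gives $\varphi\le\varphi_{I(\varphi)}$.

Conversely, let $I$ be closed. Then $\varphi_I$ is positive, finite and 1-Lipschitz. For $c\notin I$ we have $\varphi_I(p_c)\le l_c$. For $c\in I$, the absence of arcs leaving $I$ says that $\varphi_I(p_c)\ge h_c$. ∎

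The function $\varphi_I$ plays the role of the lean feature size of [DDW]. We write $Q_I$ and $X_I$ for $Q_{\varphi_I}$ and $X_{\varphi_I}$.

> **Algorithm 1: LeanPoset$(P)$**
> 1. List the constraints and the arcs between them.
> 2. Let $I_0$ consist of the constraints reachable from one with $l_c=0$.
> 3. Let $I_\infty$ consist of the constraints that can reach one with $h_c=\infty$.
> 4. If $I_0\cap I_\infty\ne\emptyset$, report that there is no explanation.
> 5. Otherwise return the set $T$ of strongly connected components outside $I_0\cup I_\infty$, with $e'\preceq e$ when $e'$ is reachable from $e$.

Step 4 is correct by Theorem 2.5 and Proposition 2.8. In the other case, the closed sets are exactly the unions of $I_0$ with an ideal (a down-set) of $T$. We identify closed sets with ideals. They form a distributive lattice. We call $X_{I_0}$, which belongs to the least ideal, the *finest shape*.

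We count real arithmetic operations. Testing whether a set is good takes two convex quadratic programs, which are solvable in polynomial time for rational input [KTK]. Algorithm 1 therefore takes time $n^{O(t)}\operatorname{poly}(k)$. This is polynomial when either $\mu$ or $k$ is fixed.

The subsamples are as small as the sampling condition permits.

**Proposition 2.9.** *Let $(X,\varphi)$ be an explanation and $I=I(\varphi)$. Every finite set $P'$ satisfying (E3) for $(X,\varphi)$ has at least $|Q_I|$ points.*

*Proof.* Going from $q\in Q_I$ to $X$ and then to $P'$, we find a point of $P'$ within $\varepsilon(2+\varepsilon)\varphi(q)\le2.1\varepsilon\varphi_I(q)$ of $q$. Distinct $q,q'\in Q_I$ are more than $5\varepsilon\max\{\varphi_I(q),\varphi_I(q')\}$ apart, so they receive distinct points. ∎

### 2.3 Linear-size poset

**Lemma 2.10.** *The poset $T$ has fewer than $3n$ elements.*

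*Proof.* The constraints of one island are joined by arcs in both directions, because $G_S/(5\varepsilon)-D_S>4D_S$. So the island constraints meet at most $2n-1$ components.

Order $P$ by farthest-point insertion. Let $\lambda(p)$ be the distance from $p$ to its predecessors, with $\lambda=\infty$ for the first point. Every sample point is at distance less than $u$ from $\{p:\lambda(p)\ge u\}$.

Let $\sigma=\{y_j\}$ be good, with radius $r$. Choose convex weights $w_j$ whose mean $\bar y$ is within $r/4$ of $v_\sigma$. Then
$$\sum_{j,j'}w_jw_{j'}|y_j-y_{j'}|^2=2\big(r^2-|\bar y-v_\sigma|^2\big)>r^2 .$$
So two vertices of $\sigma$ have distance in $(r,2r]$. Their nearest points in $\{\lambda\ge r/2\}$ are distinct and less than $3r$ apart. Charge $\sigma$ to the later of the two, $p^*$. With $\lambda=\lambda(p^*)$ we have $r/2\le\lambda\le3r$, and all vertices of $\sigma$ lie within $5\lambda$ of $p^*$.

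Two lean constraints $c,c'$ charged to the same point satisfy
$$h_c\ge10\lambda/(3\beta),\qquad |p_c-p_{c'}|\le10\lambda,\qquad l_{c'}\le8\lambda .$$
They are therefore joined by arcs in both directions. So the lean constraints meet at most $n-1$ components. ∎

## 3 Homology inference

We now show that the ideal of an explanation determines its homotopy type. Betti numbers $b_i$ are taken over a fixed field.

### 3.1 Offsets of varying radius

The following is a variable-radius version of Grove's isotopy lemma [Gro]. For $f=0$ and constant $g$, compare [KSCRW, Theorem 12].

**Proposition 3.1.** *Let $A$ be compact and $0<\nu<1$. Let $f,g$ be $\frac\nu2$-Lipschitz functions with $0\le f<g$. If $U=\{f<d_A<g\}$ contains no $\nu$-critical point of $A$, then $\{d_A<g\}$ deformation retracts onto $\{d_A\le f\}$.*

*Proof.* The set-valued map $\Pi_A$ is upper semicontinuous. Hence a vector satisfying (1), with $\nu$ in place of $\mu$, at one point satisfies it in a neighborhood. A partition of unity gives a smooth vector field $V$ on $U$ with $|V|\le1$ that satisfies this inequality everywhere.

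Along the flow of $-V$, the function $d_A$ decreases at rate at least $\nu$. So $d_A-f$ and $d_A-g$ both decrease at rate at least $\nu/2$. The lifetime and the length of the trajectory from $z$ are therefore at most
$$2\big(d_A(z)-f(z)\big)/\nu .\tag{4}$$
The trajectory converges to a point outside $U$. At that point $d_A<g$, so $d_A=f$.

Stop each trajectory at its limit, and keep $\{d_A\le f\}$ fixed. This defines a homotopy with time in $[0,\infty]$. It is continuous before the stopping time, by continuous dependence on initial conditions. At or after the stopping time, choose an earlier time at which $d_A-f$ is small. Nearby trajectories are close at that time, and by (4) all of them move little afterward. The same bound gives continuity on $\{d_A\le f\}$. ∎

For a positive 1-Lipschitz function $\varphi$, define the open set
$$O(\varphi)=\{z:d_P(z)<\beta\varphi(z)\}.$$

**Proposition 3.2.** *Suppose $\varphi$ and $\psi$ satisfy the lean constraints and lie on the same side of each lean interval. Then $O(\varphi)\simeq O(\psi)$.*

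*Proof.* By comparing both with $\min\{\varphi,\psi\}$, we may assume $\psi\le\varphi$. Every convex combination $\chi$ of $\varphi$ and $\psi$ satisfies the lean constraints. If $\beta\psi(v)/2<d_P(v)<\beta\varphi(v)$, then some such $\chi$ has $\beta\chi(v)/2\le d_P(v)\le\beta\chi(v)$. By Proposition 2.6, $v$ is not $\frac\mu4$-critical. Proposition 3.1 now retracts both offsets onto $\{d_P\le\beta\psi/2\}$. ∎

### 3.2 Interleaving and the lattice of shapes

We compare the offsets of $P$ with those of a shape by interleaving, as in [CCL, CO].

**Proposition 3.3.** *Let $\varphi$ satisfy the lean constraints, and let $\beta\le s\le\mu/64$. Suppose a compact set $Y$ satisfies (E3) relative to $\varphi$ with error $s/2$, and has no $\frac\mu8$-critical point in $\{d_Y<3s\varphi\}$. Then $Y\simeq O(\varphi)$.*

*Proof.* By (3),
$$\{d_Y<s\varphi\}\subseteq\{d_P<2s\varphi\}\subseteq\{d_Y<3s\varphi\}\subseteq\{d_P<4s\varphi\}.$$
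By Proposition 3.1, the first and third sets deformation retract onto $Y$. By Propositions 2.6 and 3.1, the second set, the fourth set and $O(\varphi)$ deformation retract onto $\{d_P\le\beta\varphi/2\}$. So both composites of two consecutive inclusions are homotopy equivalences. The middle inclusion then has a left and a right homotopy inverse, and is itself a homotopy equivalence. ∎

**Theorem 3.4.** *Let $P$ be any set of $n$ points in $\mathbb R^k$. In time $n^{O(\min\{k,\mu^{-2}\})}\operatorname{poly}(k)$, LeanPoset either correctly reports that $P$ has no explanation, or returns a poset $T$ with fewer than $3n$ elements such that:*

1. *for every ideal $I$ of $T$, the pair $(X_I,\varphi_I/10)$ is a relaxed explanation of $P$;*
2. *every explanation $(X,\varphi)$ of $P$ satisfies $X\simeq X_I$ for the ideal $I=I(\varphi)$;*
3. *for this ideal, $X$ is homotopy equivalent to the nerve of the balls $B(q,\beta\varphi_I(q))$, $q\in Q_I$, and no sample satisfying (E3) for $(X,\varphi)$ has fewer points than $Q_I$.*

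*Proof.* The time and size bounds were shown in Section 2. Part 1 follows from Theorem 2.5 and Proposition 2.8. Proposition 3.3 with $s=4\beta$ gives $X_I\simeq O(\varphi_I)$ for every ideal, and $X\simeq O(\varphi)$ for every explanation. Proposition 3.2 then gives part 2. Part 3 follows from the nerve theorem and Proposition 2.9. ∎

For fixed $k$ and $\mu$, the nerve has $O(|Q_I|)$ simplices by a packing argument, since $\beta/\varepsilon$ depends only on $\mu$.

There may be exponentially many ideals. The next proposition lets us compare all their Betti numbers while examining only linearly many. Write $b(I)=b_i(X_I)$, and let ${\downarrow}e$ be the ideal generated by $e\in T$.

**Proposition 3.5.** *For all ideals $I$ and $J$,*
$$b(I\cup J)+b(I\cap J)\ge b(I)+b(J).$$
*Consequently, $b$ is constant if and only if $b(\emptyset)=b(T)$ and $b({\downarrow}e)=b({\downarrow}e\setminus\{e\})$ for every $e\in T$.*

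*Proof.* The maximum and the minimum of $\varphi_I$ and $\varphi_J$ are admissible, with ideals $I\cup J$ and $I\cap J$. Their offsets are the union and the intersection of $A=O(\varphi_I)$ and $A'=O(\varphi_J)$. By Proposition 3.2, these have Betti numbers $b(I\cup J)$ and $b(I\cap J)$. The inequality follows from exactness of the Mayer–Vietoris sequence
$$H_i(A\cap A')\to H_i(A)\oplus H_i(A')\to H_i(A\cup A').$$

Now assume the stated equalities, and let $e$ be maximal in an ideal $J$. Applying the inequality to $J\setminus\{e\}$ and ${\downarrow}e$ gives
$$b(J)-b(J\setminus\{e\})\ge b({\downarrow}e)-b({\downarrow}e\setminus\{e\})=0 .$$
So $b$ is monotone. Since $b(\emptyset)=b(T)$, it is constant. ∎

### 3.3 Computations for topology inference

> **Algorithm 2: PosetTopo$(P,i)$**
> 1. Run LeanPoset$(P)$, and stop if it reports no explanation.
> 2. Using the nerves, compute $b_i(X_I)$ for $I=\emptyset$, for $I=T$, and for $I={\downarrow}e$ and $I={\downarrow}e\setminus\{e\}$ with $e\in T$.
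> 3. If these numbers agree, return their common value. Otherwise return two shapes $X_I,X_J$ on which they differ.

**Theorem 3.6.** *For fixed $\mu$ and $i$, PosetTopo runs in time polynomial in $n$ and $k$. On every input it does one of the following:*

1. *correctly reports that $P$ has no explanation;*
2. *returns a number equal to $b_i(X)$ for every explanation $(X,\varphi)$ of $P$;*
3. *returns two relaxed explanations of $P$ with different $i$-th Betti numbers.*

*Proof.* Step 2 examines $O(n)$ nerves and needs only their $(i+1)$-skeleta. Whether a family of balls has a common point is decided by a convex quadratic program. Correctness follows from Theorem 3.4 and Proposition 3.5. ∎

The number $\varepsilon$ can be fixed once and for all. One can also let the data choose it.

**Corollary 3.7.** *Fix $\mu$. There is a polynomial-time algorithm, with input $P$ alone, that has the following property for every $\varepsilon\le10^{-8}\mu^4$. If $P$ has a $(\mu,\varepsilon)$-explanation $(X,\varphi)$, the algorithm returns a $(\mu/8,\,4\cdot10^5\varepsilon/\mu^2)$-explanation. In particular, the output is homotopy equivalent to $X$ whenever all explanations with the latter constants have the same homotopy type.*

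*Proof.* Run LeanPoset for each $\varepsilon_j=2^{-j}10^{-8}\mu^4$ with $j\ge0$ and $\varepsilon_j\ge1/(56n)$. Return the finest shape for the smallest $\varepsilon_j$ that yields a poset. By Proposition 2.7 we have $\varepsilon\ge1/(56n)$. So some $\varepsilon_j\in[\varepsilon,2\varepsilon)$ is tried, and it yields a poset. Now apply Theorem 3.4. ∎

The constant $\mu$ specifies the class of shapes, and $\mu=\frac12$ includes all smooth closed manifolds. It can be halved in the same way. There are only $O(\log^2n)$ resulting pairs $(\mu,\varepsilon)$ with $\varepsilon\ge1/(56n)$, and for fixed $k$ all of them can be processed in polynomial time.

Even when the data are ambiguous, a mild uniformity condition singles out the finest shape.

**Proposition 3.8.** *Let $(X,\varphi)$ be an explanation. Suppose that within distance $\beta\varphi(p)$ of each $p\in P$ there is a sample point whose nearest neighbor is at least $10\beta\varepsilon\varphi(p)$ away. Then $X$ is homotopy equivalent to the finest shape.*

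*Proof.* Let $\psi=\varphi_{I_0}$, and let $p'$ be the sample point given for $p$. The constraint of the island $\{p'\}$ forces $\psi(p')\ge2\beta\varphi(p)$, so $\psi(p)\ge\beta\varphi(p)$. If a lean constraint at $p$ belongs to $I(\varphi)$, then $\psi(p)\ge10r_\sigma$, and the constraint belongs to $I_0$. Since also $I_0\subseteq I(\varphi)$, Proposition 3.2 gives $O(\varphi)\simeq O(\psi)$. Hence $X\simeq X_{I_0}$. ∎

## 4 Extensions and discussion

**The number of answers.** An implicit representation such as $T$ is necessary. Fix $\varepsilon$ and an integer $N_0\ge1/\varepsilon$. For $N=N_0+1,\dots,N_0+j$, take a ladder made of the edges of $N$ unit squares in a row. Place these ladders far apart in the plane and sample them at spacing at most $\varepsilon/4$. This takes $n=O(j^2)$ points.

Now replace any subfamily of the ladders by their bottom sides. Let $\varphi(z)$ be the maximum of $\frac14$ and the numbers $N-d(z,\text{ladder }N)$ over the replaced ladders. The result is a $(\frac12,\varepsilon)$-explanation, since the only $\frac12$-critical points of a ladder are the centers of its squares. Ladder $N$ has first Betti number $N$, so we obtain $2^j=2^{\Omega(\sqrt n)}$ distinct homotopy types.

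**Outliers.** Let $r_m(z)$ be the distance from $z$ to its $m$-th nearest point of $P$, counting $z$ itself if $z\in P$. A pair $(X,\varphi)$ satisfying (E1) and (E2) is a *$(\mu,\varepsilon,c)$-explanation with outliers* if, for some $m\in\{1,\dots,n\}$:

* $r_m(x)\le\varepsilon\varphi(x)$ for all $x\in X$;
* every $p\in P$ with $d_X(p)>\varepsilon\varphi(p)$ has $c\,r_m(p)\ge\min\{d_X(p),\varphi(p)\}$.

For $m=1$ this is (E3). In general it is a version of the adaptive condition of [BDWW], weakened by the minimum with $\varphi$. Sparse clutter may therefore fill a large region and outnumber the points near $X$.

**Theorem 4.1.** *Let $18\varepsilon\le10^{-8}\mu^4$. There is an algorithm, not given $m$, with the guarantees of Theorem 3.6 for $(\mu,\varepsilon,2)$-explanations with outliers. The shapes it returns are $(\mu/8,\,4\cdot10^6\varepsilon/\mu^2,\,4)$-explanations with outliers. Parts 1 and 2 of Theorem 3.4 hold in the same sense, with at most $n^2$ posets of polynomial size in place of $T$.*

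The proof is in Appendix A.

**Manifolds.** Knowing that the shape is a manifold can remove ambiguity. Call $P$ a *noisy $\varepsilon$-sample* of a smooth closed manifold $X$ if (E3) holds with the function $\varphi_X$ of (2).

**Theorem 4.2.** *For every $d\ge1$ there are constants $\varepsilon_d,C_d>0$, independent of $k$, with the following property. For $\varepsilon\le\varepsilon_d$, one can in polynomial time either correctly report that $P$ is a noisy $\varepsilon$-sample of no smooth closed $d$-manifold, or compute a poset such that:*

1. *each ideal $I$ gives a smooth closed $d$-manifold $M_I\simeq X_I$ of which $P$ is a noisy $C_d\varepsilon$-sample;*
2. *every smooth closed $d$-manifold $X$ of which $P$ is a noisy $\varepsilon$-sample is homotopy equivalent to some $M_I$, and to the one given by the least ideal if $P\subset X$;*
3. *for fixed $i$, one can in polynomial time find either the common value of all $b_i(M_I)$ or two ideals on which they differ.*

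The proof is in Appendix B.

**Limitations.** The constants are not optimized and are far from practical. The exponent of the running time grows with $1/\mu$ when $k$ is unbounded. A certificate of ambiguity concerns relaxed explanations, so the explanations with the original constants may still agree. Finally, our method needs $\mu>0$, and does not cover sets that are only assumed to have positive weak feature size.

## References

[AB] N. Amenta, M. Bern. Surface reconstruction by Voronoi filtering. *Discrete Comput. Geom.* 22 (1999).

[A+] D. Attali, H. Dal Poz Kouřimská, C. Fillmore, I. Ghosh, A. Lieutier, E. Stephenson, M. Wintraecken. Tight bounds for the learning of homotopy à la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. arXiv:2206.10485.

[BBV] M.-F. Balcan, A. Blum, S. Vempala. A discriminative framework for clustering via similarity functions. STOC 2008.

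[BDWW] M. Buchet, T. K. Dey, J. Wang, Y. Wang. Declutter and resample: towards parameter free denoising. arXiv:1511.05479.

[CC] S.-W. Cheng, M.-K. Chiu. Implicit manifold reconstruction. SODA 2014.

[CCL] F. Chazal, D. Cohen-Steiner, A. Lieutier. A sampling theory for compact sets in Euclidean space. *Discrete Comput. Geom.* 41 (2009).

[CL] F. Chazal, A. Lieutier. Smooth manifold reconstruction from noisy and non-uniform approximation with guarantees. *Comput. Geom.* 40 (2008).

[CO] F. Chazal, S. Oudot. Towards persistence-based reconstruction in Euclidean spaces. SoCG 2008.

[CS] N. J. Cavanna, D. R. Sheehy. Adaptive metrics for adaptive samples. arXiv:1807.08208.

[DDW] T. K. Dey, Z. Dong, Y. Wang. Parameter-free topology inference and sparsification for data on manifolds. arXiv:1505.06462.

[Fed] H. Federer. Curvature measures. *Trans. Amer. Math. Soc.* 93 (1959).

[FIKLN] C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas, H. Narayanan. Reconstruction and interpolation of manifolds I: the geometric Whitney problem. *Found. Comput. Math.* 20 (2020).

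[GCA] S. Giraudot, D. Cohen-Steiner, P. Alliez. Noise-adaptive shape reconstruction from raw point sets. *Comput. Graph. Forum* 32 (2013).

[GO] L. Guibas, S. Oudot. Reconstruction using witness complexes. *Discrete Comput. Geom.* 40 (2008).

[Gro] K. Grove. Critical point theory for distance functions. *Proc. Sympos. Pure Math.* 54 (1993).

[KSCRW] J. Kim, J. Shin, F. Chazal, A. Rinaldo, L. Wasserman. Homotopy reconstruction via the Čech complex and the Vietoris–Rips complex. arXiv:1903.06955.

[KTK] M. K. Kozlov, S. P. Tarasov, L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Comput. Math. Math. Phys.* 20 (1980).

[PQ] J.-C. Picard, M. Queyranne. On the structure of all minimum cuts in a network and applications. *Math. Programming Stud.* 13 (1980).

## Appendix A. Missing proof for outliers

Say that $s$ is *forbidden at $p$* if it lies in the interval of some constraint at $p$.

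**Lemma A.1.** *Whether $s$ is forbidden at $p\in P$ depends only on $P\cap B(p,s/2)$.*

*Proof.* A lean constraint forbidding $s$ has $r_\sigma<s/4$. Every ball of radius less than $s/4$ with $p$ on its boundary lies in $B(p,s/2)$.

An island constraint forbidding $s$ has $D_S<s/4$. A set $S\ni p$ of such diameter gives this constraint exactly when $G_S$ exceeds three numbers: the longest edge of a minimum spanning tree of $S$ (zero for a singleton), $25\varepsilon D_S$, and $5\varepsilon s$. All three are less than $s/4$. ∎

**Proof of Theorem 4.1.** We use Sections 2 and 3 with $18\varepsilon$ in place of $\varepsilon$, so now $\beta=18\cdot10^4\varepsilon/\mu^2$. We treat each $m$ separately. Note that $r_m$ is 1-Lipschitz.

*Decluttering.* We apply the procedure of [BDWW] with a different constant. Scan $P$ by increasing $r_m$, and keep $p$ unless a kept point lies within $4r_m(p)$. Let $W$ be the kept set. It has two properties:

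* each $p\in P$ has some $q\in W$ with $|p-q|\le4r_m(p)$ and $r_m(q)\le r_m(p)$;
* distinct $q,q'\in W$ satisfy $|q-q'|>4r_m(q)$.

Put $\omega(q)=r_m(q)/(9\varepsilon)$. The *inliers* of a function $\varphi$ are
$$W_\varphi=\{q\in W:\omega(q)\le\varphi(q)\}.$$

*Constraints.* Let $\omega_1\le\dots\le\omega_N$ be the weights of the points of $W$, and put $\omega_{N+1}=\infty$. Let $W_j$ consist of the first $j$ points. We impose the following, omitting empty intervals:

* (a) $(q;\,2r_m(q),\,\omega(q))$ for each $q\in W$;
* (b) for each $j$, the constraints of the point set $W_j$, with their intervals intersected with $(\omega_j/3,\omega_{j+1}/2)$;
* (c) $(q_0;\,0,\,\omega(q_0))$ for one chosen $q_0\in W$.

Constraint (c) makes $W_\varphi$ nonempty. The choices of $m$ and $q_0$ give at most $n^2$ systems. Proposition 2.8 applies to each, since the island $W_N$ supplies an unbounded interval.

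We claim that a positive 1-Lipschitz function satisfying (a) and (c) satisfies (b) if and only if it is admissible for $W_\varphi$. Let $p\in W$ and $s=\varphi(p)\in(\omega_j/3,\omega_{j+1}/2)$. Consider $q\in W\cap B(p,s/2)$. If $q$ is an inlier, then $\omega(q)\le\frac32s<\omega_{j+1}$, so $q\in W_j$. Otherwise (a) gives $\omega(q)\ge\varphi(q)/(18\varepsilon)\ge3s>\omega_j$, so $q\notin W_j$. Thus $W_j$ and $W_\varphi$ agree on $B(p,s/2)$. If $p$ is an inlier, such a $j$ exists: take the number of weights that are at most $2s$. The claim now follows from Lemma A.1.

*Every explanation satisfies one of the systems.* Let $(X,\varphi)$ be a $(\mu,\varepsilon,2)$-explanation with outliers for this $m$. The sample point nearest to $x\in X$ has $r_m\le2\varepsilon\varphi(x)$. So some $q_x\in W$ satisfies
$$|x-q_x|\le9\varepsilon\varphi(x),\qquad r_m(q_x)\le2\varepsilon\varphi(x).$$
In particular, $q_x$ is an inlier.

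Let $q\in W$ satisfy $2r_m(q)<\varphi(q)$. The outlier condition gives
$$d_X(q)\le\max\{\varepsilon\varphi(q),\,2r_m(q)\}\le\varphi(q).$$
A nearest point $x\in X$ therefore has $\varphi(x)\le2\varphi(q)$. If $q=q_x$, then $r_m(q)\le4\varepsilon\varphi(q)$. Otherwise
$$4r_m(q)<|q-q_x|\le d_X(q)+18\varepsilon\varphi(q).$$
In either case $r_m(q)\le9\varepsilon\varphi(q)$ and $d_X(q)\le18\varepsilon\varphi(q)$. Hence (a) holds, and $(X,\varphi)$ is a $(\mu,18\varepsilon)$-explanation of $W_\varphi$. Constraint (c) holds for any inlier $q_0$, and (b) follows from Theorem 2.5 and the claim.

*Every solution gives an explanation.* Let $\varphi$ satisfy (a)–(c), and build $Y=X_\varphi$ from $W_\varphi$. By Theorem 2.5, $(Y,\varphi/10)$ satisfies (E1) with $\mu/8$, and (E2). Also $W_\varphi\subseteq Y$. For a point $x$ in the ball around $q$,
$$r_m(x)\le(\beta+9\varepsilon)\varphi(q)\le20\beta\cdot\varphi(x)/10 .$$
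Suppose $p\in P$ has $4r_m(p)<\varphi(p)/10$. Its representative $q\in W$ has $\varphi(q)>2r_m(q)$, so $q$ is an inlier by (a). Thus $d_Y(p)\le4r_m(p)$. This is the outlier condition with $c=4$, and $20\beta\le4\cdot10^6\varepsilon/\mu^2$.

*Topology.* Two solutions with the same closed set have the same inliers, and their convex combinations are solutions. By continuity, the two lie on the same side of each lean interval of $W_\varphi$. Propositions 3.2 and 3.3, applied to $W_\varphi$, show that the closed set determines the homotopy type.

By (a), the offset $\{d_{W_\varphi}<\beta\varphi\}$ equals $\{u<\varphi\}$, where
$$u(z)=\min_{q\in W}\max\{|z-q|/\beta,\ \omega(q)/2\}$$
does not depend on $\varphi$. So maxima and minima of solutions again give unions and intersections of offsets, and Proposition 3.5 holds for each system. We run step 2 of PosetTopo on every system that has a closed set, and compare all the values. ∎

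## Appendix B. Restricting to manifolds

We prove Theorem 4.2. Take $\mu=\frac12$. The letter $C$ denotes constants depending only on $d$, and $\varepsilon$ is small in terms of them.

**Flatness constraints.** Let $p\in P$, let $s$ be an integer power of two, and put $\rho=\sqrt\varepsilon\,s$. As in [FIKLN], choose $d$ points of $P\cap B(p,\rho)$ greedily. Here each is taken as far as possible from the flat spanned by $p$ and the earlier ones. Let $A$ be the resulting flat. For a constant $K=K(d)$, say that $(p,s)$ *passes* if $\dim A=d$ and:

* **(M1)** $d(q,A)\le K(\varepsilon s+|q-p|^2/s)$ for all $q\in P\cap B(p,s)$;
* **(M2)** every point of a fixed $\varepsilon s$-net of $A\cap B(p,\rho)$ is within $K\varepsilon s$ of $P$.

We add the requirement that $\varphi(p)\in[s,2s]$ for some $s$ such that $(p,s)$ passes. Passing requires a sample point at distance between $\rho/2$ and $2\rho$ from $p$. So only $O(n)$ values of $s$ need testing at each point, and the requirement amounts to $O(n^2)$ new constraints. The nets have polynomial size, since we may assume $\varepsilon\ge1/(56n)$. Propositions 2.8 and 3.5 apply to the enlarged system.

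**Manifolds satisfy the constraints.** Let $P$ be a noisy $\varepsilon$-sample of $X$, and let $s\le\varphi_X(p)\le2s$. Let $x\in X$ be nearest to $p$, with tangent flat $T_x$. Then $\operatorname{lfs}(x)\ge3s$. We use two standard consequences of the empty tangent balls [Fed]:

* $d(y,T_x)\le|y-x|^2/(2\operatorname{lfs}(x))$ for all $y\in X$;
* $d_X(z)\le C|z-x|^2/\operatorname{lfs}(x)$ for $z\in T_x$ with $|z-x|\le\operatorname{lfs}(x)/10$.

Let $A'$ be the translate of $T_x$ through $p$. These bounds give (M1) and (M2) for $A'$, with a constant independent of $K$. It follows that each greedy choice lies at least $\rho/2$ from the preceding flat and within $C\varepsilon s$ of $A'$. So the angle between $A$ and $A'$ is at most $C\sqrt\varepsilon$. Since $\sqrt\varepsilon\,|q-p|\le\varepsilon s+|q-p|^2/s$, the pair $(p,s)$ passes once $K$ is large enough.

Thus $\varphi_X$ satisfies the enlarged system. By Propositions 3.2 and 3.3, $X\simeq X_I$ for its ideal $I$.

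**Constructing $M_I$.** We average normal projections, following [CC]. Put $\varphi=\varphi_I$ and $\tau=\sqrt\varepsilon\,\varphi/100$. Apply the greedy sparsification with radius $\tau$ to obtain points $p_j$, and put $\tau_j=\tau(p_j)$. Let $A_j$ be the flat of a passing pair $(p_j,s_j)$ with $s_j\le\varphi(p_j)\le2s_j$. Let $N_j$ be the orthogonal projection onto the normal space of $A_j$.

Suppose $|p_l-p_j|\le20\tau_j$. By (M2) at $p_l$ and (M1) at $p_j$, the disc $A_l\cap B(p_l,\tau_l)$ lies within $C\sqrt\varepsilon\,\tau_j$ of $A_j$. Hence
$$\|N_l-N_j\|\le C\sqrt\varepsilon,\qquad d(p_l,A_j)\le C\sqrt\varepsilon\,\tau_j .\tag{5}$$
A packing argument in $A_j$ shows that there are at most $C$ such indices $l$.

Take smooth radial bump functions equal to $1$ on $B(p_j,5\tau_j)$ and supported in $B(p_j,6\tau_j)$. Normalize them to a partition of unity $\{w_j\}$ on the union $U$ of the open balls of radii $5\tau_j$. Let $N(z)$ be the spectral projection of $\sum w_j(z)N_j$ onto its eigenvalues above $\frac12$. Define
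$$F(z)=N(z)\sum_jw_j(z)N_j(z-p_j),\qquad M_I=\{z\in U:F(z)=0\}.$$

On $B(p_j,5\tau_j)$, rescale so that $\tau_j=1$. The weights have $C^2$-norm at most $C$. By (5), $N$ is within $C\sqrt\varepsilon$ of $N_j$, and $F$ is within $C\sqrt\varepsilon$ of $z\mapsto N_j(z-p_j)$, both in $C^2$-norm. Since $N_j$ is injective on the range of $N(z)$, the equations $F=0$ and $N_jF=0$ are equivalent.

By the implicit function theorem, $M_I$ is a smooth graph over $A_j$ in this ball, and it covers the disc of radius $4\tau_j$. In the original units, with $\varphi=\varphi(p_j)$, the graph has height at most $C\varepsilon\varphi$, slope at most $C\sqrt\varepsilon$, and second derivative at most $C/\varphi$.

By (M1) and (M2), $M_I$ satisfies (E3) relative to $\varphi$ with error $C\varepsilon$. In particular, it lies in the union of the closed balls $B(p_j,2\tau_j)$. So it is a compact smooth $d$-manifold without boundary.

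**Feature size of $M_I$.** For $x,y\in M_I$ with $|x-y|\le\varphi(x)/10$, we claim that
$$d(y,T_x)\le C|x-y|^2/\varphi(x).\tag{6}$$
Choose $j$ with $x\in B(p_j,2\tau_j)$. If $|x-y|\le\tau_j$, the claim follows from the bound on the second derivative. Otherwise, apply (M1) to a sample point near $y$, and use the bounds on height and slope. This gives
$$d(y,T_x)\le C\big(\varepsilon\varphi(x)+\sqrt\varepsilon\,|x-y|+|x-y|^2/\varphi(x)\big),$$
which implies (6) because $|x-y|>\tau_j$.

Suppose $v$ has two nearest points $x,y\in M_I$, at distance $r$. Then $d(y,T_x)\ge|x-y|^2/(2r)$. Either (6) applies or $r>\varphi(x)/20$, and in both cases $r\ge\varphi(x)/C$. For any $x'\in M_I$ we obtain
$$\varphi(x')\le\varphi(x)+2|x'-v|\le C|x'-v| .$$
Thus $\operatorname{lfs}\ge\varphi/C$ on $M_I$, and so $\varphi_{M_I}\ge\varphi/C$ everywhere. Hence $P$ is a noisy $C\varepsilon$-sample of $M_I$. Proposition 3.3, with $s$ a small constant depending on $d$, gives $M_I\simeq O(\varphi_I)\simeq X_I$. This proves parts 1 and 3, and the first half of part 2.

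**Noise-free samples.** Suppose $P\subset X$. Let $I_0$ be the least closed set of the enlarged system, and put $\chi=\min\{\varphi_X,\varphi_{I_0}\}$. Then $\chi$ satisfies the system, and $I(\chi)=I_0$.

For $p\in P$, take a passing pair $(p,s)$ with $s\le\chi(p)\le2s$. By (M2), the disc $A\cap B(p,\rho)$ lies within $C\varepsilon s$ of $P\subset X$, and hence within $C\varepsilon s$ of $T_p$. Both flats have dimension $d$, so the angle between them is at most $C\sqrt\varepsilon$. Therefore $X\cap B(p,\rho)$ lies within $C\varepsilon s$ of the disc, and hence of $P$.

It follows that the continuous function $d_P/\chi$ on $X$ takes no value in $(C\varepsilon,\sqrt\varepsilon/4]$. Each component of $X$ contains a sample point, because $X\cap B(x,r)$ is connected for $r<\operatorname{lfs}(x)$. So $d_P\le C\varepsilon\chi$ on all of $X$. Proposition 3.3 with $s=1/128$, followed by Proposition 3.2, gives
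$$X\simeq O(\chi)\simeq O(\varphi_{I_0})\simeq M_{I_0}.$$
∎
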